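# Radical subgroups of reductive groups in non-defining characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the radical $p$-subgroups of the connected reductive groups over an algebraically closed field of characteristic different from $p$, and we determine their normalisers. All types and all primes are covered, including $E_6$, $E_7$ and $E_8$ at the bad primes. Each class is built from a Levi subgroup, a $p$-subgroup of its relative Weyl group, and finite radical subgroups of simple groups, which we list. We also show that each radical $p$-subgroup of a finite reductive group $G^F$, together with its normaliser, is obtained by taking fixed points from an $F$-stable radical subgroup of $G$. This gives a normal form for the radical $p$-subgroups of every finite group of Lie type in non-defining characteristic.

## 1. Introduction

A $p$-subgroup $R$ of a group $H$ is *radical* if $R=O_p(N_H(R))$. In a finite group, defect groups of blocks and the subgroups occurring in Alperin's weights are radical, and Dade's conjectures are statements about radical chains. A proof of the numerical blockwise weight conjecture has recently been announced [Op]. To describe the weights, rather than count them, one still needs the radical subgroups and their normalisers.

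For groups of Lie type in characteristic $p$, these are given by the theorem of Borel & Tits [BT]. In other characteristics the problem has been treated one family at a time. Alperin & Fong [AF] dealt with general linear groups, An [An] with classical groups, and An, Dietrich & Huang [ADH] with type $E_6$ at $p=3$. Feng, Yu & Zhang [FYZ] completed the classical groups and settled $F_4(q)$ at $p=2$. They give references for the other known cases, record that no general classification is available, and leave types $E_6$, $E_7$, $E_8$ to future work. An, Dietrich & Litterick [ADL] classified elementary abelian subgroups as a step towards this problem.

For compact Lie groups there is the related notion of a $p$-stubborn subgroup [JMO]. Oliver [Ol] classified these in classical groups. Some exceptional cases are also known, such as $F_4$ at $p=3$ [Vi] and the good primes [KMS]. We know of no classification for $E_6$, $E_7$, $E_8$ at $p=2$ or $3$.

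Our approach is to allow infinite $p$-subgroups and to classify the radical subgroups of the algebraic group first. There the exceptions caused by small fields disappear, and the divisible part of a radical subgroup determines a Levi subgroup. What remains are the *finite* radical subgroups of simple algebraic groups, which we call *rigid*. Few elementary abelian subgroups can lie in the centre of a rigid subgroup, and this makes a complete list possible.

### 1.1. Main results and structure of the paper

Let $G$ be a connected reductive group in characteristic $\ell\ne p$. We prove the following.

**(1)** The classes of radical $p$-subgroups of $G$ are in bijection with the classes of triples $(L,Q,X)$ satisfying an explicit condition. Here $L$ is a Levi subgroup, $Q$ is a $p$-subgroup of $N_G(L)/L$, and $X$ assigns a rigid subgroup to each simple factor of $L$. The normaliser is read off from the triple. See Theorem 5.2.

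**(2)** We list the rigid subgroups of all simple groups, and of their extensions by graph automorphisms of order $p$. See Section 6 for classical types and Section 7 for exceptional types. In the exceptional groups the numbers of classes, including the trivial subgroup, are as follows. For all other primes only the trivial subgroup is rigid.

| | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $p=2$ | 6 | 36 | 6 | 112 | 269 |
| $p=3$ | 3 | 6 | 8 | 6 | 16 |
| $p=5$ | 1 | 1 | 1 | 1 | 5 |

**(3)** Let $F$ be a Steinberg endomorphism of $G$. For every radical $p$-subgroup $R$ of $G^F$ there is a canonical $F$-stable radical subgroup $P$ of $G$ with
$$R=P^F\quad\text{and}\quad N_{G^F}(R)=N_G(P)^F.$$
The $F$-stable conjugates of $P$ are parametrised by the $F$-classes of a finite group. See Theorem 4.1 and Proposition 4.2.

**Remark 1.1.** The classification for $G$ is irredundant. For $G^F$, results (1)–(3) give a finite list which contains every radical subgroup with its normaliser, for every $F$ and every $p\neq\ell$. As with the normal form in [AF], some members of this list are not radical, and some may be repeated. Theorem 4.1(c) says exactly which members to keep. We do not tabulate the outcome for individual values of $q$.

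Several ingredients are due to others. The iteration in Section 4 is that of [BT]. The basic subgroups of Section 6 are modelled on those of [AF], [An] and [Ol]. Passing to the centraliser of $\Omega_1(Z(P))$ is the method of [ADL] and [FYZ]. Section 7 uses the tables of non-toral subgroups in [ADL], which build on [Gr], [AGMV] and [Yu].

## 2. Notation

Throughout, $K$ is an algebraically closed field of characteristic $\ell\ge0$, the prime $p$ is different from $\ell$, and $G$ is a connected reductive group over $K$. We identify algebraic groups with their groups of $K$-points and write $C_G^\circ(X)$ for the connected centraliser.

A *$p$-subgroup* is a possibly infinite subgroup whose elements have $p$-power order. For abelian $Z$ we put $Z_p=O_p(Z)$. For a $p$-subgroup $P$ of $H$ we put
$$\mathcal K(P)=N_H(P)/P,$$
where the ambient group $H$ will be clear from the context. A radical subgroup is *rigid* if it is finite. A rigid subgroup $P$ of a semisimple group $H$ is *thin* if $\Omega_1(Z(P))\le Z(H)$. A subgroup is *toral* if it lies in a torus.

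As in [ADL], $A.B$ is an extension with normal subgroup $A$, and $A\circ B$ is a central product. An integer $m$ also denotes a cyclic group of that order, $p^k$ an elementary abelian group, and $p^{1+2k}$ an extraspecial group. We write $nF$ for the map $x\mapsto nF(x)n^{-1}$.

## 3. Preliminaries

We use two standard facts about a $p$-subgroup $P$ of a linear algebraic group over $K$; see [We] and [BLO, §§1, 8]. First, $P$ has a unique subgroup $P^\circ\cong(\mathbb Z/p^\infty)^r$ of finite index, and the closure of $P^\circ$ is a torus. Second, every proper subgroup of $P$ is properly contained in its normaliser in $P$.

**Lemma 3.1.** *Let $H$ be a subgroup of a linear algebraic group, let $P$ be radical in $H$, and let $N=N_H(P)$.*

*(a) Every $p$-subgroup of $H$ normalised by $N$ lies in $P$. In particular, if $P$ is rigid, then $N$ normalises no non-trivial torus of $H$.*

*(b) If $N$ normalises $H_0\le H$, then $P\cap H_0$ is radical in $H_0$.*

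*(c) The radical subgroups of a direct product are the products of radical subgroups of the factors.*

*Proof.* Let $X$ be a $p$-subgroup normalised by $N$. Then $N_{XP}(P)$ is a normal $p$-subgroup of $N$, so it equals $P$, and hence $XP=P$. For a torus $S$, take $X=S_p$. This proves (a). For (b), apply (a) to $O_p(N_{H_0}(P\cap H_0))$. For (c), apply (a) to the product of the projections of $P$; the groups $N$ and $O_p(N)$ then factorise as well. ∎

**Lemma 3.2.** *Let $Z$ be a closed diagonalisable normal subgroup of an algebraic group $H$, and let $\bar P\le H/Z$ be a finite $p$-group. There is a $p$-subgroup $P\ge Z_p$ with image $\bar P$, unique up to $Z$-conjugacy, and there is an exact sequence*
$$1\to C_{Z/Z_p}(\bar P)\to\mathcal K(P)\to\mathcal K(\bar P)\to1.$$
*If $Z$ is central, then $P$ is radical if and only if $\bar P$ is.*

*Proof.* The group $Z/Z_p$ is uniquely $p$-divisible, so the first and second cohomology groups of $\bar P$ with these coefficients vanish. This gives existence and uniqueness, and the Frattini argument gives the sequence. If $Z$ is central, the preimage of a $p$-subgroup of $\mathcal K(\bar P)$ is locally nilpotent. It is therefore the direct product of $Z/Z_p$ and a $p$-group, and normal $p$-subgroups correspond. ∎

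Thus the rigid subgroups of isogenous semisimple groups correspond. The rigid subgroups of a semisimple group are the products of rigid subgroups of its simple factors.

**Lemma 3.3.** *Let $G$ be adjoint simple, and let $\gamma$ be a graph automorphism of order $p$. The rigid subgroups $X$ of $G\langle\gamma\rangle$ not contained in $G$ correspond to the following pairs $(P,t)$: the group $P=X\cap G$ is rigid in $G$, and $t=X/P$ is a subgroup of order $p$ of $N_{G\langle\gamma\rangle}(P)/P$, not contained in $\mathcal K(P)$, with $O_p(C_{\mathcal K(P)}(t))=1$. Moreover, $\mathcal K(X)\cong C_{\mathcal K(P)}(t)$.*

*Proof.* Use Lemma 3.1(b), and note that the normaliser of $X$ normalises $P$, with quotient $t\times C_{\mathcal K(P)}(t)$. ∎

## 4. From algebraic groups to finite groups

In this section $\ell>0$ and $F$ is a Steinberg endomorphism of $G$. Let $\mathcal P$ be the set of $F$-stable radical $p$-subgroups of $G$.

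### 4.1. The correspondence

For a $p$-subgroup $R\le G^F$, put $R_0=R$ and $R_{\alpha+1}=O_p(N_G(R_\alpha))$, and take unions at limit ordinals. This ascending chain becomes stationary. Let $\hat R$ be its final term.

**Theorem 4.1.** *Let $R$ be a $p$-subgroup of $G^F$.*

*(a) We have $\hat R\in\mathcal P$ and $N_G(R)\le N_G(\hat R)$.*

*(b) If $R$ is radical in $G^F$, then $R=\hat R^F$ and $N_{G^F}(R)=N_G(\hat R)^F$.*

*(c) The pairs $(R,N_{G^F}(R))$ with $R$ radical in $G^F$ are exactly the maximal members, under inclusion in both components, of*
$$\{(P^F,N_G(P)^F):P\in\mathcal P\}.$$

*Proof.* (a) The map $F$ is an automorphism of the abstract group $G$. By induction, each $R_\alpha$ is an $F$-stable $p$-group normalised by $N_G(R)$. The final term is radical.

(b) The $p$-group $\hat R^F$ contains $R$ and is normalised by $N_{G^F}(R)$, so it equals $R$ by Lemma 3.1(a). Hence $N_G(\hat R)^F$ normalises $R$. The other inclusion is in (a).

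(c) Consider all pairs $(R',N')$ with $N'\le G^F$ and $R'$ a normal $p$-subgroup of $N'$. A maximal such pair has $N'=N_{G^F}(R')$ and $R'=O_p(N')$, so $R'$ is radical. Conversely, the pair of a radical subgroup is maximal by Lemma 3.1(a). The displayed family consists of such pairs, and by (b) it contains all the maximal ones. ∎

### 4.2. Local structure

If $P$ is infinite, then $N_G(P)$ need not be closed. The Lang–Steinberg argument of [ADL, §4] still applies once the connected centraliser is replaced by $P^\circ C_G^\circ(P)$.

**Proposition 4.2.** *A radical subgroup $P$ of $G$ has an $F$-stable conjugate if and only if $F(P)$ is conjugate to $P$. Suppose that $P\in\mathcal P$, and put $N=N_G(P)$ and $N^*=P^\circ C_G^\circ(P)$. Then $\mathcal W=N/N^*$ is finite, and the $G^F$-classes of $F$-stable conjugates of $P$ correspond to the $F$-classes of $\mathcal W$. The conjugate $P_w$ belonging to $w=nN^*$ satisfies*
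$$P_w^F\cong P^{nF},\qquad N_G(P_w)^F\cong(N^*)^{nF}.\,\mathcal W^{wF}.$$

*Proof.* The closure of $P^\circ$ is a torus, so a subgroup $N_1$ of finite index in $N$ acts trivially on $P^\circ$ and on $P/P^\circ$. The group $N_1/P^\circ C_G(P)$ embeds in $H^1(P/P^\circ,P^\circ)$, which is finite. Hence $\mathcal W$ is finite.

The Lang map of $G$ is surjective. This gives the first statement. It also gives a bijection between the $G^F$-classes of $F$-stable conjugates and the $F$-classes of the abstract group $N$, under which ${}^gP$ corresponds to $n=g^{-1}F(g)$. Conjugation by $g$ identifies $P^{nF}$ and $N^{nF}$ with the fixed points in ${}^gP$ and ${}^gN$.

For $n\in N$, the Lang map of $nF$ is surjective on $C_G^\circ(P)$ by the Lang–Steinberg theorem [MT, §21]. On $P^\circ$ it is an endomorphism with finite kernel, so it is surjective there too. The two groups commute, so it is surjective on $N^*$. Therefore the $F$-classes of $N$ and of $\mathcal W$ correspond, and $N^{nF}$ maps onto $\mathcal W^{wF}$. ∎

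**Example 4.3.** Let $G=\mathrm{PGL}_2$ and $p=2$, and let $T$ be a maximal torus. The radical subgroups of $G$ are $1$, $2^2$, $O_2(T)$ and $O_2(T).2$. For $5<q\equiv5\bmod8$, the maximal pairs in $\mathrm{PGL}_2(q)$ have $R=1$, $2$, $4$, $2^2$ and $\mathrm{Dih}_8$. With $T$ non-split, the group $O_2(T).2$ gives the pair $(2^2,2^2)$. This lies below $(\mathrm{Dih}_8,\mathrm{Dih}_8)$ and is discarded.

## 5. Reduction to rigid subgroups

### 5.1. Data

Let $H$ be an algebraic group whose identity component $D$ is reductive. Put $Z=Z(D)$ and $W=H/D$, and write $\bar D=D/Z=\prod_{i\in I}D_i$ with $D_i$ adjoint simple. The stabiliser of a pinning is a complement to $\bar D$, so $H/Z=\bar D\rtimes W$.

Let $Q\le W$ be a $p$-subgroup. The stabiliser of $i$ in $Q$ induces a group $\Gamma_i$ of graph automorphisms of $D_i$, of order $1$ or $p$. A *datum* $(Q,X)$ consists of $Q$ and a $Q$-invariant family $X$. This family assigns to each $i$ a $D_i$-class of rigid subgroups $X_i\le D_i\Gamma_i$ that map onto $\Gamma_i$. Let $W(Q,X)$ be the stabiliser of the datum in $W$. Let $J$ be a set of representatives of the $Q$-orbits on $I$, and put
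$$\mathcal K_X=\prod_{j\in J}\mathcal K(X_j),\qquad\text{where }\ \mathcal K(X_j)\cong N_{D_j}(X_j)/(X_j\cap D_j).$$

We attach a subgroup to the datum. For $i$ in the orbit of $j\in J$, choose $t_i\in Q$ taking $j$ to $i$, with $t_j=1$. Let $\bar P$ consist of those $g\in\bar D\rtimes Q$ such that, for all $i$, the element $t_{g(i)}^{-1}gt_i$ induces an element of $X_j$ on $D_j$. Then $\bar P$ is a finite $p$-group with image $Q$. It meets $\bar D$ in the product of the groups $t_i(X_j\cap D_j)$. Let $P(Q,X)\le H$ be its lift under Lemma 3.2.

**Proposition 5.1.** *Let $(Q,X)$ be a datum, and put $Z'=C_{Z/Z_p}(Q)$.*

*(a) Every radical subgroup of $H$ with finite image in $H/Z$ is conjugate to one of the groups $P(Q,X)$. Two of these groups are conjugate if and only if their data are $W$-conjugate.*

*(b) We have $\mathcal K(P(Q,X))\cong Z'.\,\mathcal K_X.\,(W(Q,X)/Q)$.*

*(c) The group $P(Q,X)$ is radical if and only if no non-trivial normal $p$-subgroup of $W(Q,X)/Q$ both centralises $Z'$ and induces inner automorphisms on $\mathcal K_X$.*

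*Proof.* (a) Let $P$ be radical with finite image $\bar P$ in $H/Z$, and let $Q$ be its image in $W$. Let $X_i$ be the group induced on $D_i$ by the stabiliser of $i$ in $\bar P$. Put $Y_i=O_p(N_{D_i}(X_i))$. The $p$-elements in the preimage of $\prod Y_i$ form a subgroup normalised by $N_H(P)$, so $\prod Y_i\le\bar P$ by Lemma 3.1(a). Therefore
$$Y_i\le\bar P\cap D_i\le X_i\cap D_i\le Y_i.$$
Thus each $X_i$ is rigid, and $\bar P\cap\bar D=\prod(X_i\cap D_i)$.

Now let $\bar P$ be any subgroup with these two properties, and choose $u_i\in\bar P$ lying over $t_i$. After conjugating by an element of $\bar D$, we may assume that each $X_j$ is the chosen representative of its class, and that $u_i$ and $t_i$ induce the same isomorphism $D_j\to D_i$. Then $\bar P$ lies in the group constructed above, and the orders agree. So $\bar P$ determines its datum and is determined by it up to $\bar D$-conjugacy. Lemma 3.2 completes the proof of (a).

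(b) By the uniqueness just proved, the normaliser of $\bar P$ maps onto $W(Q,X)$. An element $(n_i)\in\bar D$ that normalises $\bar P$ normalises each $X_i$. Identify $D_i$ with $D_j$ by $t_i$. We have $[N_{D_j}(X_j),X_j]\le X_j\cap D_j$. Hence an element $(n_i)\in\prod N_{D_i}(X_i)$ normalises $\bar P$ precisely when the coset $n_i(X_j\cap D_j)$ is constant on each orbit. This gives the factor $\mathcal K_X$, and Lemma 3.2 gives $Z'$.

(c) Put $P=P(Q,X)$, and let $M=Z'.\mathcal K_X$ be the normal subgroup of $\mathcal K(P)$ found in (b). Then $O_p(M)=1$. So $O_p(\mathcal K(P))$ centralises $M$ and embeds in $W(Q,X)/Q$. If it is non-trivial, its image is a normal subgroup of the kind described.

Conversely, let $U\ne1$ be such a subgroup, and let $C$ be the centraliser of $\mathcal K_X$ in the preimage of $U$. By Lemma 3.1(a), the identity component of $\mathcal K_X$ is semisimple, so $Z(\mathcal K_X)$ is a finite $p'$-group. Now $C/Z'$ is a central extension of $U$ by $Z(\mathcal K_X)$, and $Z'$ is central in $C$. Hence $C$ is nilpotent. It contains an element of order $p$, because $Z'$ is $p$-divisible. Thus $1\ne O_p(C)\trianglelefteq\mathcal K(P)$. ∎

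### 5.2. The parametrisation

**Theorem 5.2.** *The conjugacy classes of radical $p$-subgroups of $G$ are in bijection with the classes of triples $(L,Q,X)$, where $L$ is a Levi subgroup of $G$ and $(Q,X)$ is a datum for $N_G(L)$ satisfying the following condition.*

> $(*)$ *No non-trivial normal $p$-subgroup of $W(Q,X)/Q$ both centralises the torus $C^\circ_{Z(L)}(Q)$ and induces inner automorphisms on $\mathcal K_X$.*

*The triple corresponds to $P=P(Q,X)$. We have $L=C_G(P^\circ)$, and $N_G(P)/P$ is given by Proposition 5.1(b).*

*Proof.* Let $P$ be radical and put $L=C_G(P^\circ)$. This is the centraliser of a torus, hence a Levi subgroup. We have $N_G(P)\le N_G(L)$, and $P$ is finite modulo $Z=Z(L)$.

Conversely, let $P$ be radical in $N_G(L)$ and finite modulo $Z$. Then $P\ge Z_p$, so $P^\circ=(Z^\circ)_p$ is dense in $Z^\circ$. Hence $C_G(P^\circ)=L$ and $N_G(P)\le N_G(L)$, so $P$ is radical in $G$. Thus Proposition 5.1 applies with $H=N_G(L)$.

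It remains to rewrite its condition. Put $S=C_Z^\circ(Q)$. The norm map of $Q$ sends $Z/Z_p$ onto $Z'$, and it sends $Z^\circ$ onto $S$. As $Z=Z^\circ Z(G)$, the group $Z'$ is the image of $SZ(G)$. So $w$ centralises $Z'$ if and only if the torus $[w,S]$ is a $p$-group, that is, if and only if $[w,S]=1$. ∎

**Remark 5.3.** (a) Condition $(*)$ can be checked from the lists below. They show that $\mathcal K(X_j)\ne1$ in all cases. So a $p$-element that acts innerly on $\mathcal K_X$ stabilises each $Q$-orbit, and modulo $Q$ it induces a graph automorphism $\gamma$ of $D_j$. It acts innerly on $\mathcal K(X_j)$ precisely when $\gamma\in\Gamma_j$ or $X_j$ is not radical in $D_j\langle\gamma\rangle$.

(b) If $L$ is a maximal torus, then $(*)$ says that $Q$ is radical in the smallest parabolic subgroup of the Weyl group that contains it.

(c) By [KMS, Lemma 2.1 and Proposition 2.3], the $p$-stubborn subgroups of a compact connected Lie group correspond to the $p$-subgroups $P$ of the algebraic group over $\overline{\mathbb F}_\ell$ for which $C_G(P)/Z(P)$ has no element of order $p$ and $O_p(N_G(P)/PC_G(P))=1$. These subgroups are radical, so they too can be read off from Theorem 5.2.

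## 6. Rigid subgroups of classical groups

### 6.1. Type $A$, and odd primes

**Proposition 6.1.** *(a) The rigid subgroups of $\mathrm{PGL}_n$ form one class for each factorisation $n=p^km$. A representative is the image $p^{2k}$ of $p^{1+2k}\otimes1_m$, and $\mathcal K=\mathrm{Sp}_{2k}(p)\times\mathrm{PGL}_m$.*

*(b) Let $p=2$ and $n\ge3$. The rigid subgroups of $\mathrm{PGL}_n.2$ not contained in $\mathrm{PGL}_n$ are the groups $2^{2k}\times2$ with $n=2^km$. There is one class with $\mathcal K=\mathrm{Sp}_{2k}(2)\times\mathrm{PO}_m$ if $m\ne2$, and one with $\mathcal K=\mathrm{Sp}_{2k}(2)\times\mathrm{PSp}_m$ if $m$ is even.*

*(c) For odd $p$, only the trivial subgroup is rigid in types $B$, $C$, $D$. For $p=3$, the group $\mathrm{PSO}_8.3$ has two further classes. They have order $3$, with $\mathcal K=G_2$ and $\mathcal K=\mathrm{PGL}_3$.*

*Proof.* (a) Let $P$ be rigid and put $A=\Omega_1(Z(P))$. The preimage of $A$ in $\mathrm{GL}_n$ has scalar centre. Otherwise the centraliser of this centre would be a proper Levi subgroup, and the normaliser of $P$ would normalise a non-trivial torus. So the commutator form on $A$ is non-degenerate, and $A$ is one of the stated groups. Its centraliser is $A\times\mathrm{PGL}_m$, and $\mathcal K(A)$ is as stated, so $A$ is rigid. Finally $P=A\times P'$ with $\Omega_1(Z(P'))=1$, and hence $P=A$.

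(b) We may choose $A$ to be centralised by the inverse-transpose map $\gamma$. Then $N(A)/A=\mathrm{Sp}_{2k}(2)\times\mathrm{PGL}_m\langle\gamma\rangle$. We apply Lemma 3.3 to an outer involution $(s,g)$. As $s$ is central in the centraliser, we need $s=1$. The element $g$ corresponds to a non-degenerate symmetric or alternating form on $K^m$. Among the resulting centralisers, only $\mathrm{PO}_2$ has a non-trivial normal $2$-subgroup.

(c) If $A\ne1$, then $C^\circ(A)$ has a general linear factor, and hence a non-trivial central torus. This contradicts Lemma 3.1(a). For the last claim, use Lemma 3.3 and the two classes of outer automorphisms of order $3$ [GLS, §4.7]. ∎

### 6.2. Orthogonal and symplectic groups for $p=2$

Let $I(V)$ be the isometry group of an orthogonal or symplectic space $V$, and put $PI(V)=I(V)/\{\pm1\}$. Let $E=2^{1+2k}_\eta$ act on its faithful irreducible module $V_E$. This module is orthogonal for $\eta=+$ and symplectic for $\eta=-$. We include $E=\{\pm1\}$ as the case $k=0$. We define *basic* subgroups recursively.

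- Let $U$ be an orthogonal or symplectic space of dimension $m$. The group $E\otimes1_m\le I(V_E\otimes U)$ is basic, unless $E=2^{1+2}_+$ or $U$ is an orthogonal plane. For $k=0$ we denote it by $[m]$.
- If $B$ is basic and $c\ge1$, then the regular wreath product $B\wr2^c$ is basic, unless $B=[m]$ and $c=1$.

**Proposition 6.2.** *The rigid $2$-subgroups of $I(V)$ are the direct products of basic subgroups, along an orthogonal decomposition of $V$, in which $[1]$ does not occur exactly two or four times. The multiplicities $n_B$ of the basic subgroups determine the class, and*
$$\mathcal K=\prod\nolimits_B\mathcal K(B)\wr\mathrm{Sym}_{n_B},$$
$$\mathcal K(E\otimes1_m)=\mathrm O^\eta_{2k}(2)\times PI(U),\qquad\mathcal K(B\wr2^c)=\mathcal K(B)\times\mathrm{GL}_c(2).$$

*Proof.* We show by induction on $\dim V$ that a rigid subgroup $P$ is a product of basic subgroups. If $\Omega_1(Z(P))$ has several eigenspaces $V_i$, then $P$ is a product of rigid subgroups of the $I(V_i)$, by Lemma 3.1. So assume that $\Omega_1(Z(P))=\{\pm1\}$.

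Let $E$ be the preimage of $\Omega_1(Z(P/\{\pm1\}))$, and put $Y=Z(E)$. All squares in $Y$ are $\pm1$. If $Y$ contained an element of order $4$, then its centraliser would be a product of general linear groups, contrary to Lemma 3.1(a). Hence $Y=\{\pm1\}\times2^c$.

Suppose that $c=0$. Then $E$ is extraspecial or $\{\pm1\}$, and $V=V_E\otimes U$. The centraliser of $E/\{\pm1\}$ in $PI(V)$ is $E/\{\pm1\}\times PI(U)$, so $P=E$ as in type $A$. The group $\mathcal K(P)=\mathrm O^\eta_{2k}(2)\times PI(U)$ has no non-trivial normal $2$-subgroup exactly when $P$ is basic.

Suppose that $c>0$. We have $[P,Y]\le\{\pm1\}=C_Y(P)$, so $P$ induces the whole of $\mathrm{Hom}(2^c,\{\pm1\})$ on $Y$. It therefore induces a regular permutation group on the $2^c$ eigenspaces $V_i$ of $Y$. By Lemma 3.1, the kernel of this action is a product of rigid subgroups $P_i\le I(V_i)$. Identifying the $V_i$ by elements of $P$ gives $P=P_1\wr2^c$. The group $Z(P_1)\cong Z(P)$ has only one involution, so $P_1$ is basic by induction. The case $P_1=[m]$, $c=1$ does not occur, because then $P$ is extraspecial and $Y=\{\pm1\}$.

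We now compute normalisers. Let $B\wr2^c$ be basic, and let $x$ be central in it modulo $\pm1$. If $x$ moved the first summand, the commutators of $x$ with the elements $(b,1,\dots,1)$ would force $B=[m]$ and $c=1$. So $x$ lies in the base group, and the same commutators show that its components are $\pm1$. Commuting with the top group shows that these signs form an affine function on $2^c$.

The summands are therefore determined by $B\wr2^c$, and its normaliser permutes them as $\mathrm{AGL}_c(2)$. The elements of the normaliser that fix every summand are diagonal modulo the base group. This gives the formula for $\mathcal K(B\wr2^c)$.

Every basic subgroup has centre $\{\pm1\}$, so the centre of a product determines its factors. This gives uniqueness and the formula for $\mathcal K$. Finally, $O_2(\mathcal K(B))=1$ for all basic $B$, and $\mathcal K(B)=1$ only for $B=[1]$. So $O_2(\mathcal K)\ne1$ only if $n_{[1]}\in\{2,4\}$. ∎

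This settles types $B$ and $C$, and the extension of type $D$ by a graph automorphism.

Call a basic subgroup of $\mathrm O(V)$ *odd* if it is not contained in $\mathrm{SO}(V)$, and *even* otherwise. The odd ones are the groups $[m]\wr2^{c_1}\wr\dots\wr2^{c_t}$ with $m$ odd and $t\ge0$. For $t\geq 1$, the determinant one subgroup of such a group has the form $B_1\otimes1_m$ with $B_1$ irreducible. Hence every basic $B\le \mathrm O(V)$ satisfies
$$C_B(B\cap\mathrm{SO}(V))=\{\pm1\}.\tag{6.1}$$

For $\dim V$ even, call a rigid subgroup of $\mathrm O(V)$ *redundant* if its odd factors are either exactly two groups $[m]$ and $[m']$, or a single group $[m]\wr2^2$.

**Proposition 6.3.** *Let $\dim V$ be even. The map $P\mapsto P_0=P\cap\mathrm{SO}(V)$ is a bijection from the non-redundant rigid subgroups of $\mathrm O(V)$ to the rigid subgroups of $\mathrm{SO}(V)$. The groups $P$ and $P_0$ have the same normaliser $N$ in $\mathrm O(V)$. The class splits into two $\mathrm{SO}(V)$-classes if and only if $N\le\mathrm{SO}(V)$.*

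*Proof.* If $P_0$ is rigid in $\mathrm{SO}(V)$, then $P'=O_2(N_{\mathrm O(V)}(P_0))$ meets $\mathrm{SO}(V)$ in $P_0$. It has the same normaliser as $P_0$, and so it is rigid. If $P$ is rigid in $\mathrm O(V)$, then $P_0$ is rigid and $P_0\le P'\le P$, by Lemma 3.1. So $P\ne P'$ precisely when $P$ has an odd factor and $P_0$ is a product of even basic subgroups that is rigid in $\mathrm O(V)$.

This happens for redundant $P$, because $[m]\times[m']$ gives $[m+m']$, and $[m]\wr2^2$ gives $2^{1+4}_+\otimes1_m$. Conversely, suppose that $P$ has an odd factor and that $P_0$ is a product of even basic subgroups.

Assume first that $P$ has at least two odd factors and is not redundant. Then some proper non-empty set of them acts on a space $U$ of even dimension. The sign change $-1_U$ is central in $P_0$, and some element of $P_0$ has determinant $-1$ on $U$. This is impossible in a product of even basic subgroups.

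Assume now that $P$ has one odd factor $B=[m]\wr2^{c_1}\wr\dots\wr 2^{c_t}$. It permutes $r\ge4$ summands of dimension $m$. By (6.1), the group $B_0=B\cap\mathrm{SO}$ is itself even basic. It contains a non-scalar sign change $-1_U$ that is central modulo $\pm1$, and the stabiliser of $U$ has an element of determinant $-1$ on $U$. By the description of such sign changes in the previous proof, $B_0$ is not an even wreath product. So $B_0/\{\pm1\}$ is abelian.

If $r\ge8$, take a sign change on two summands and an element of $B_0$ that moves this pair. Their commutator is not $\pm1$, a contradiction. Hence $r=4$, and $P$ is redundant. ∎

### 6.3. Spin groups

Let $P\le\mathrm O_n$ be rigid, and non-redundant if $n$ is even. Let $\tilde P$ be the preimage of $P_0=P\cap\mathrm{SO}_n$ in $\mathrm{Spin}_n$. The *blocks* of $P$ are the spaces of its even factors, together with the sum of the spaces of its odd factors if there are any. For $4\mid n$, write $Z(\mathrm{Spin}_n)=\{\pm1,\pm\omega\}$ and $\mathrm{HSpin}_n=\mathrm{Spin}_n/\langle\omega\rangle$.

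**Lemma 6.4.** *Let $n\in\{8,9,12,16\}$.*

*(a) The group $\tilde P$ is thin if and only if $P$ has one block, or two blocks of dimensions $(3,6)$, $(6,6)$ or $(6,10)$. For $n=8$ it is thin if and only if $Z(\tilde P)=Z(\mathrm{Spin}_8)$.*

*(b) For $n\in\{12,16\}$ the same criterion holds in $\mathrm{HSpin}_n$, unless $P\ne[n]$ is even basic. The group $2^{1+4}_+\otimes1_3$ is not thin in $\mathrm{HSpin}_{12}$. Every other even basic $P\ne[n]$ gives two classes, exactly one of which is thin.*

*Proof.* By (6.1), the centre of $P_0$ consists of sign changes $-1_U$, where $U$ is a sum of spaces of factors. If $P$ has at least two factors, the same holds for all elements of $P_0$ that are central modulo $\pm1$.

Let $u$ be a lift of $-1_U$, where $\dim U=2d$. In the Clifford algebra we have $u^2=(-1)^d$. An element $g\in\mathrm{SO}_n$ that stabilises $U$ conjugates $u$ to $\det(g|_U)u$. Hence $Z(\tilde P)$ consists of the lifts of those $-1_U$ for which $U$ is a sum of blocks and has even dimension. So $\tilde P$ is thin if and only if no proper non-zero sum of blocks has dimension divisible by $4$. No block has dimension $2$, and (a) follows.

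The same computation proves (b) when $P$ has at least two factors, and the case $P=[n]$ is clear.

Let $P$ be odd basic. It is not redundant, so $n=16$ and $P$ is monomial. An element of $P_0$ that is central modulo $\pm1$ commutes with all sign changes on two coordinates, so it is a sign change $-1_U$. If $U$ is proper and non-zero, its lift anticommutes with the lift of such a sign change. Hence $P$ is thin in $\mathrm{HSpin}_{16}$.

Finally, let $P\ne[n]$ be even basic, where we now allow $n=8$, and put $Y=Z(P/\{\pm1\})$. Commutators of lifts give a pairing $Y\times P\to Z(\mathrm{Spin}_n)$. Reduce it modulo $\langle\omega\rangle$ and modulo $\langle-\omega\rangle$. This gives two $\mathbb F_2$-valued pairings, invariant under $N_{\mathrm{SO}_n}(P)$, whose sum is the commutator pairing $\phi$ of $P$.

Suppose that $P\neq 2^{1+4}_+\otimes1_3$. We claim that each of the two pairings is $0$ or $\phi$.

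- If $P=B\wr2^c$, then both vanish on the base group, because $B$ is even. They are therefore $\mathrm{GL}_c(2)$-invariant pairings of $2^c$ with its dual, and the claim follows.
- If $P=E\otimes1_m$, then they are alternating forms on $Y=2^{2k}$. For $k=1$ there is only one non-zero form. For $k\ge2$, the group $N_{\mathrm{SO}_n}(P)$ induces a subgroup of index at most $2$ in $\mathrm O^\eta_{2k}(2)$. It induces the whole group when $E=2^{1+4}_+$, as $m$ is then even. In each case the action is absolutely irreducible, and the claim follows.

Thus the commutators generate $\langle\omega\rangle$ or $\langle-\omega\rangle$. A reflection interchanges the two possibilities, so there are two classes. In $\mathrm{HSpin}_n$, the class with $\langle-\omega\rangle$ has centre $Z(\mathrm{HSpin}_n)$. In the other class, the whole preimage of $Y$ is central. This preimage contains an involution outside $Z(\mathrm{HSpin}_n)$: either $|Y|\ge4$, or $n=16$ and $Y$ is generated by a sign change with $\dim U=8$.

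In the remaining case $P=(Q_8\circ Q_8)\otimes1_3$, an element of determinant $-1$ interchanges the two factors $Q_8$. Their lifts commute and have derived subgroups $\langle\omega\rangle$ and $\langle-\omega\rangle$. So one of them becomes central in the image of $\tilde P$, which is not thin. ∎

**Lemma 6.5.** *Put $\beta=[1]\wr2^2$. The group $\mathrm{Spin}_8$ has $18$ classes of thin rigid subgroups. The outer automorphism group $\mathrm{Sym}_3$ fixes the classes $[8]$, $[1]\wr2^3$ and $\beta\wr2$. It has five further orbits, each of length $3$. An involution of $\mathrm{Sym}_3$ that fixes a class acts innerly on $\mathcal K$, except for the class $[8]$.*

*Proof.* By Lemma 6.4, the thin subgroups are $[8]$ and the following.

| Odd factors | Even basic | $\mathcal K$ |
|---|---|---|
| $[1]^8$ | $2^{1+6}_+$ | $\mathrm{Sym}_8$ |
| $[1]^5[3]$ | $2^{1+4}_-\otimes1_2$ | $\mathrm{Sym}_5\times\mathrm{PGL}_2$ |
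| $[1]^3[5]$ | $Q_8\otimes1_4$ | $\mathrm{Sym}_3\times\mathrm{PSp}_4$ |
| $[1][3]\beta$ | $(Q_8\otimes1_2)\wr2$ | $\mathrm{Sym}_3\times\mathrm{PGL}_2$ |
| $\beta^2$ | $2^{1+4}_+\wr2$ | $\mathrm{Sym}_3\wr2$ |
| $[1]\wr2^3$ | | $\mathrm{SL}_3(2)$ |
| $\beta\wr2$ | | $\mathrm{Sym}_3$ |

Each even basic entry gives two classes, with commutator groups $\langle\omega\rangle$ and $\langle-\omega\rangle$ as in the previous proof. Triality carries these to a class with commutator group $\langle-1\rangle$, which must be in the first column. The groups $\mathcal K$ show that the orbits are the rows.

Let $\tau$ be the involution induced by a reflection. It fixes $[8]$ and the classes in the first column. For the latter, it is induced by an element of $P$, so it acts innerly on $\mathcal K$. For $[8]$ it acts as an outer automorphism of $\mathcal K=\mathrm{PSO}_8$. All involutions of $\mathrm{Sym}_3$ are conjugate to $\tau$. ∎

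## 7. Rigid subgroups of exceptional groups

### 7.1. Statement of results

In this section $G$ is an adjoint simple group of exceptional type. Table 1 lists certain semisimple subgroups $D$ of maximal rank, by their simple factors. In the two lines marked †, the group $\mathrm{Sym}_3$ acts on each factor by graph automorphisms.

**Theorem 7.1.** *Each class of non-trivial rigid $p$-subgroups of $G$ occurs exactly once in the following list.*

*(a) For $D$ in Table 1, the products $P=P_1\cdots P_k$ of thin rigid subgroups of the simple factors of $D$, up to conjugacy in $N_G(D)$. In the lines marked †, we omit $P$ if no $P_j$ is central and the common stabiliser in $\mathrm{Sym}_3$ of the classes of the $P_j$ has order $2$. We have $\mathcal K(P)=\big(\prod\mathcal K(P_j)\big).W_P$, where $W_P$ is the stabiliser in $N_G(D)/D$ of the family of classes.*

*(b) The five groups in Table 2.*

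*(c) The groups in Table 3.*

**Table 1.** Rigid subgroups with toral centre that lie in $D$.

| $p$ | $G$ | Simple factors of $D$ | $N_G(D)/D$ | Classes |
|---|---|---|---|---|
| 5 | $E_8$ | $\mathrm{SL}_5^2$ | $4$ | 3 |
| 3 | $G_2$ | $\mathrm{SL}_3$ | $2$ | 2 |
| 3 | $F_4$ | $\mathrm{SL}_3$, $\mathrm{SL}_3$ | $2$ | 4 |
| 3 | $E_6$ | $\mathrm{SL}_3^3$ | $\mathrm{Sym}_3$ | 4 |
| 3 | $E_7$ | $\mathrm{SL}_3$, $\mathrm{SL}_6/2$ | $2$ | 4 |
| 3 | $E_8$ | $\mathrm{SL}_9/3$ | $2$ | 1 |
| 3 | $E_8$ | $\mathrm{SL}_3$, $E_{6,\rm sc}$ | $2$ | 8 |
| 3 | $E_8$ | $\mathrm{SL}_3^4$ | $\mathrm{GL}_2(3)$ | 5 |
| 2 | $G_2$ | $\mathrm{SL}_2$, $\mathrm{SL}_2$ | $1$ | 4 |
| 2 | $F_4$ | $\mathrm{SL}_2$, $\mathrm{Sp}_6$ | $1$ | 4 |
| 2 | $F_4$ | $\mathrm{Spin}_9$ | $1$ | 13 |
| 2 | $F_4$ | $\mathrm{SL}_2^2$, $\mathrm{Sp}_4$ | $2$ | 9 |
| 2 | $F_4$ | $\mathrm{Spin}_8$ † | $\mathrm{Sym}_3$ | 3 |
| 2 | $F_4$ | $\mathrm{SL}_2^4$ | $\mathrm{Sym}_4$ | 5 |
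| 2 | $E_6$ | $\mathrm{SL}_2$, $\mathrm{SL}_6/3$ | $1$ | 4 |
| 2 | $E_7$ | $\mathrm{SL}_2$, $\mathrm{HSpin}_{12}$ | $1$ | 50 |
| 2 | $E_7$ | $\mathrm{SL}_8/4$ | $2$ | 1 |
| 2 | $E_7$ | $\mathrm{SL}_2^3$, $\mathrm{Spin}_8$ | $\mathrm{Sym}_3$ | 42 |
| 2 | $E_7$ | $\mathrm{SL}_2^7$ | $\mathrm{SL}_3(2)$ | 10 |
| 2 | $E_8$ | $\mathrm{SL}_2$, $E_{7,\rm sc}$ | $1$ | 8 |
| 2 | $E_8$ | $\mathrm{HSpin}_{16}$ | $1$ | 89 |
| 2 | $E_8$ | $\mathrm{SL}_2^2$, $\mathrm{Spin}_{12}$ | $2$ | 79 |
| 2 | $E_8$ | $\mathrm{Spin}_8^2$ † | $\mathrm{Sym}_3\times2$ | 26 |
| 2 | $E_8$ | $\mathrm{SL}_2^4$, $\mathrm{Spin}_8$ | $\mathrm{Sym}_4$ | 45 |
| 2 | $E_8$ | $\mathrm{SL}_2^8$ | $\mathrm{AGL}_3(2)$ | 10 |

**Table 2.** Rigid subgroups with toral centre that do not lie in $D$.

| $G$ | $D$ | $P$ | $\mathcal K(P)$ |
|---|---|---|---|
| $E_6$ | $A_2^3$ | $3^{1+6}.3$ | $\mathrm{SL}_2(3).2$ |
| $E_8$ | $D_4^2$ | $(P_1\circ P_1).2$, with $P_1$ of class $[1]\wr2^3$ | $\mathrm{SL}_3(2).\mathrm{Sym}_3$ |
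| $E_8$ | $D_4^2$ | $(P_1\circ P_1).2$, with $P_1$ of class $\beta\wr2$ | $\mathrm{Sym}_3.\mathrm{Sym}_3$ |
| $E_8$ | $A_1^8$ | $Z(D).2^3$ | $\mathrm{PGL}_2.\mathrm{SL}_3(2)$ |
| $E_8$ | $A_1^8$ | $(Q_8\circ\dots\circ Q_8).2^3$ | $\mathrm{Sym}_3.\mathrm{SL}_3(2)$ |

**Table 3.** Rigid subgroups with non-toral centre. The subgroup $A=\Omega_1(Z(P))$ is named as in [ADL]. The group $P'$ runs over the four subgroups of $\mathrm{SL}_2\circ\mathrm{Sp}_6$ from Table 1.

| $G$ | $A$ | $P$ | $\mathcal K(P)$ |
|---|---|---|---|
| $E_8$ | $5^3$ | $A$ | $\mathrm{SL}_3(5)$ |
| $F_4$ | $3^3$ | $A$ | $\mathrm{SL}_3(3)$ |
| $E_6$ | $(3^2)_b$ | $A$ | $\mathrm{SL}_2(3)\times G_2$ |
| $E_6$ | $(3^3)_b$ | $3^{3+3}$ | $\mathrm{SL}_3(3)$ |
| $E_7$ | $3^3$ | $A$ | $\mathrm{SL}_3(3)\times\mathrm{PGL}_2$ |
| $E_8$ | $(3^3)_b$ | $A$ | $\mathrm{SL}_3(3)\times G_2$ |
| $G_2$ | $2^3$ | $A$ | $\mathrm{SL}_3(2)$ |
| $F_4$ | $2^3$ | $A$ | $\mathrm{SL}_3(2)\times\mathrm{PGL}_2$ |
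| $E_6$ | $2^3$ | $A$ | $\mathrm{SL}_3(2)\times\mathrm{PGL}_3$ |
| $E_7$ | $(2^2)_a$ | $A$ | $\mathrm{Sym}_3\times F_4$ |
| $E_7$ | $(2^2)_c$ | $A$ | $\mathrm{PSO}_8.\mathrm{Sym}_3$ |
| $E_7$ | $(2^3)_a$ | $2^2\times P'$ | $\mathrm{Sym}_3\times\mathcal K(P')$ |
| $E_7$ | $(2^3)_g$ | $A$ | $\mathrm{SL}_3(2)\times\mathrm{PSp}_6$ |
| $E_7$ | $(2^5)_b$ | $A$ | $\mathrm{Sym}_3\times\mathrm{SL}_3(2)\times\mathrm{PGL}_2$ |
| $E_8$ | $(2^3)_a$ | $A$ | $\mathrm{SL}_3(2)\times F_4$ |
| $E_8$ | $(2^4)_b$ | $2^3\times P'$ | $\mathrm{SL}_3(2)\times\mathcal K(P')$ |
| $E_8$ | $(2^5)_i$ | $2^{5+10}$ | $\mathrm{SL}_5(2)$ |
| $E_8$ | $(2^6)_c$ | $A$ | $(\mathrm{SL}_3(2)\wr2)\times\mathrm{PGL}_2$ |

**Remark 7.2.** The thin rigid subgroups of the factors in Table 1 are as follows.

(a) In $\mathrm{SL}_p$, $\mathrm{SL}_6/3$ and $\mathrm{SL}_6/2$ they are $p$ and $p^{1+2}$, by Proposition 6.1. In $\mathrm{SL}_9/3$ and $\mathrm{SL}_8/4$ every rigid subgroup is elementary abelian, so only the centre is thin.

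(b) In symplectic groups they are the basic subgroups. These are $[4]$, $2^{1+4}_-$ and $Q_8\wr2$ in $\mathrm{Sp}_4$, and $[6]$ and $Q_8\otimes1_3$ in $\mathrm{Sp}_6$.

(c) In spin and half-spin groups they are given by Lemma 6.4. There are $18$, $13$, $27$, $25$ and $89$ classes in $\mathrm{Spin}_8$, $\mathrm{Spin}_9$, $\mathrm{Spin}_{12}$, $\mathrm{HSpin}_{12}$ and $\mathrm{HSpin}_{16}$, respectively. For example, $89=63+14+12$, where the terms count products of odd factors, even basic subgroups, and subgroups with two blocks.

(d) In $E_{6,\rm sc}$ and $E_{7,\rm sc}$ there are four classes each; see Lemma 7.3.

The last column of Table 1 is obtained by counting the orbits of $N_G(D)/D$ on these lists.

We now prove Theorem 7.1. Let $P\ne1$ be rigid, and put $A=\Omega_1(Z(P))$, $N=N_G(A)$ and $C=C_G(A)$. We have $P\le C$ and $N_G(P)\le N$. So $C^\circ$ is semisimple, by Lemma 3.1(a). The rigid subgroups of $G$ with this $A$ are the rigid subgroups of $N$ with this $A$, and they are conjugate in $G$ only if they are conjugate in $N$.

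### 7.2. Proof of Theorem 7.1 for non-toral $A$

The classes of non-toral elementary abelian subgroups $A$, with the groups $C$ and $N/C$, are listed in [ADL, Propositions 6.1 and 6.3, Tables 3 and 5–7]. The quotient $C/C^\circ$ is a $p$-group [ADL, Lemma 3.3].

Let $N_1$ be the preimage in $N$ of $O_p(N/C)$. Then $C_{N_1}(C^\circ)$ is a central extension of a finite $p$-group by $Z(C^\circ)$. Its Sylow $p$-subgroup is therefore normal in $N$, and it lies in $P\le C$ by Lemma 3.1(a). Thus every element of $N_1$ that acts innerly on $C^\circ$ lies in $C$. If $e$ is the order of the image of $C$ in $\mathrm{Out}(C^\circ)$, it follows that
$$e\cdot|O_p(N/C)|\ \text{ divides }\ |\mathrm{Out}(C^\circ)|.\tag{7.1}$$

Consider the lines of the cited tables in which $C^\circ$ is semisimple and $O_p(N/C)\ne1$. In all but one of them, $|O_p(N/C)|$ exceeds the $p$-part of the number of automorphisms of the Dynkin diagram of $C^\circ$. The exception is $(2^3)_f$ in $E_7$. There $C^\circ$ has type $A_1^4$ and $e=|O_2(N/C)|=4$, so (7.1) fails again. Hence $O_p(N/C)=1$. The lines that remain are those of Table 3, and they are of three kinds.

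- The group $C$ is $3^{3+3}$ or $2^{5+10}$, a special group with centre $A$ [CLSS]. Then $P=C$, and this group is rigid.
- We have $C=A\times C^\circ$ with $Z(C^\circ)=1$. Then $P=A\times(P\cap C^\circ)$, and the second factor has trivial centre. So $P=A$, and this group is rigid.
- We have $C=A_0\times(\mathrm{SL}_2\circ\mathrm{Sp}_6)$, with $A_0=2^2$ in $E_7$ and $A_0=2^3$ in $E_8$. Then $P=A_0\times P'$, where $P'$ is a product of thin rigid subgroups of the two factors. The group $N$ acts innerly on $C^\circ$, and $O_2(N/C)=1$. So the four choices of $P'$ give four rigid classes.

This gives part (c).

### 7.3. Proof of Theorem 7.1 for toral $A$ and $P\le C^\circ$

Here $D=C^\circ$ is semisimple of maximal rank, and $A\le Z(D)$. The subgroups of this kind come from the Borel–de Siebenthal algorithm [MT, §13]. Apart from those in Table 1, the algorithm gives $A_3A_1$ in $F_4$, $A_3^2A_1$ in $E_7$, and $A_7A_1$, $D_5A_3$, $A_5A_2A_1$, $A_3^2A_1^2$ in $E_8$. None of these is the connected centraliser of an elementary abelian subgroup. The groups $N_G(D)/D$ are computed in the Weyl group; compare [LSS].

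For each $D$ in Table 1, the centre $Z(D)$ is an elementary abelian $p$-group. Every non-trivial character of $Z(D)$ occurs on $\mathrm{Lie}(G)$, with one exception. The exception is for $D=A_1^8$, and is the character that is non-trivial on the centres of all eight factors. So either $A=Z(D)$, or $D=A_1^8$ and $A=2^3$ is the kernel of this character. In all cases $N=N_G(D)$, and Proposition 5.1 applies with $H=N$ and $Z'=1$.

Suppose that $P\le D$. Then $P=P_1\cdots P_k$ is a product of rigid subgroups of the simple factors, and $Z(P)=\prod Z(P_j)$. In particular $A=Z(D)$, and each $P_j$ is thin.

Conversely, let each $P_j$ be thin. In factors of type $A$ and $D_4$ we have $Z(P_j)\le Z(D)$, and $D$ has at most one other factor. Since $Z(D)$ is elementary abelian, it follows that $\Omega_1(Z(P))=Z(D)$.

It remains to apply Proposition 5.1(c). For $D=A_7$ we have $P=A$, and $N/D$ acts on $\mathrm{PGL}_8$ by an outer automorphism, so $P$ is rigid. In the other unmarked lines, every non-trivial $p$-element of $N/D$ permutes the factors non-trivially, so again $P$ is rigid.

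In the marked lines, the elements that preserve the factors form the group $\mathrm{Sym}_3$. A non-trivial normal $2$-subgroup acting innerly must therefore be the common stabiliser of the classes, and must have order $2$. By Lemma 6.5, this stabiliser acts innerly precisely when no $P_j$ is central. This gives part (a).

### 7.4. Proof of Theorem 7.1 for toral $A$ and $P\not\le C^\circ$

The group $N/D$ acts faithfully on $A$ except in the four cases below. We write $P=P(Q,X)$ with $1\ne Q\le C/D$. We shall use the fact that the connected centraliser of a cyclic $p$-subgroup has maximal rank.

**Case 1: $D=A_2^3$ in $E_6$.** Here $C/D=3$ permutes the factors cyclically, so $P\cap D$ is $A$ or $3^{1+6}$. In the first case $P$ has order $9$, and its connected centraliser has rank $2$. So $P$ is elementary abelian, contrary to $\Omega_1(Z(P))=A$. In the second case $Z(P)=A$ and $W(Q,X)/Q=2$, so $P$ is rigid.

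**Case 2: $D=A_7$ in $E_7$.** Here $C/D=2$. By Proposition 6.1(b) we have $P/A=2^{2k}\times2$, and $P\cap D$ is elementary abelian of order $2^{2k+1}$. As $[P,P]\le A$, a subgroup of index at most $2$ in $P\cap D$ is central in $P$. This forces $k=0$. Then $P$ has order $4$, and its connected centraliser has rank $4$. So $P$ is elementary abelian, again a contradiction.

**Case 3: $D=D_4^2$ in $E_8$.** Here $C/D=2$ interchanges the factors, each of which has centre $A$. Take $s\in P\setminus D$, so that $P\cap D=P_1P_1^s$.

The group $Z(P_1)/A$ is elementary abelian. For $x\in Z(P_1)\setminus A$, the element $xx^s$ would be a central involution of $P$ outside $A$. Hence $Z(P_1)=A$, that is, $P_1$ is thin.

If $P_1=A$, then $P$ is abelian of order $8$, and its normaliser induces $\mathrm{Sym}_3$ on $A$. The squares in $P$ form an invariant subgroup of $A$ of order at most $2$, so $P$ is elementary abelian, a contradiction. If $P_1\ne A$, then $Z(P)=A$. By Proposition 5.1(c) and Lemma 6.5, the group $P$ is then rigid if and only if $\mathrm{Sym}_3$ fixes the class of $P_1$. This gives two classes.

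**Case 4: $D=A_1^8$ and $A=2^3$ in $E_8$.** Index the factors by $V=\mathbb F_2^3$, so that $N/D=\mathrm{AGL}(V)$ and $C/D=V$. Every non-zero translation has fixed subgroup $A$ on $Z(P\cap D)=Z(D)$. Hence $Z(P)=A$ for every datum with $Q\ne1$.

The elements of $W(Q,X)/Q$ that act innerly on $\mathcal K_X$ are those that stabilise every coset of $Q$. They form the group $\mathrm{Hom}(V/Q,Q).\mathrm{GL}(Q)$. So $P$ is rigid if and only if $Q=V$. In that case either all factors carry their centre, or all carry $Q_8$.

This gives part (b) and completes the proof of Theorem 7.1. ∎

### 7.5. Simply connected covers and graph automorphisms

Two pieces of input remain: the thin subgroups in Remark 7.2(d), and the extension of $E_6$ by a graph automorphism.

**Lemma 7.3.** *(a) The thin rigid $3$-subgroups of $E_{6,\rm sc}$ are the preimages of $1$, $(3^2)_b$, $3^{3+3}$ and $3^{1+6}.3$.*

*(b) The thin rigid $2$-subgroups of $E_{7,\rm sc}$ are the preimages of $1$, $Z(A_7)$, $(2^2)_a$ and $(2^2)_c$. They are isomorphic to $2$, $4$, $Q_8$ and $Q_8$.*

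*Proof.* We denote preimages by a tilde. Centralisers of semisimple elements in a simply connected group are connected, and commuting pairs of such elements are toral.

(a) If $P\le D=A_2^3$, then $Z(\tilde P)\ge Z(\tilde D)=3^2$, so $\tilde P$ is not thin. In the other non-trivial cases $Z(P)=A$, and $A$ is irreducible under $N_G(P)$. So $\tilde P$ is thin unless it centralises $\tilde A$. It does not do so in any of the three cases:

- For $(3^2)_b$, the group $\tilde A$ is non-abelian, because $A$ is non-toral.
- For $3^{3+3}$, the group $\tilde A=3^4$ is self-centralising [ADL, Table 3].
- For $3^{1+6}.3$, the centraliser of $\tilde A$ is $\tilde D$.

(b) If $P\le D$ and $D$ has a factor $\mathrm{SL}_2$, then the centre of this factor is central in $\tilde P$ but not in $E_{7,\rm sc}$. For $D=A_7$, the group $\tilde P$ is the cyclic centre of $\mathrm{SL}_8/2$.

Now let $A$ be non-toral, so that $P\le AC^\circ$. The elements of $A$ whose lifts have square $1$ form a subgroup $A_0$; see [Yu, Lemma 7.3] or [ADL, Appendix A.1]. For $a\in A_0$ and $b\in A$, the lifts of $ab$ and of $b$ have the same square. So $\tilde A_0$ is central in $\tilde A$. It also centralises the preimage of the connected group $C^\circ$, and hence it is central in $\tilde P$.

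The class distributions in [ADL, Table 6] show that $A_0=1$ only for $(2^2)_a$ and $(2^2)_c$. In these two cases $\tilde P=Q_8$. ∎

**Proposition 7.4.** *For $p=2$, the group $E_6.2$ has nine classes of rigid subgroups not contained in $E_6$. Each extends one of the six rigid subgroups $P$ of $E_6$. Its normaliser quotient is obtained from $\mathcal K(P)$ by replacing $E_6$ by $F_4$ or $\mathrm{PSp}_8$, or $\mathrm{PGL}_6$ by $\mathrm{PO}_6$ or $\mathrm{PSp}_6$, or $\mathrm{PGL}_3$ by $\mathrm{SO}_3$.*

*Proof.* For $P=1$, apply Lemma 3.3 to the two classes of outer involutions [GLS, Table 4.3.1].

In the other five cases, $\mathcal K(P)=\mathcal K'\times\mathrm{PGL}_m$. Here $m=6$ twice and $m=3$ three times, and $\mathcal K'$ is a product of groups $\mathrm{PGL}_2$, $\mathrm{Sym}_3$ and $\mathrm{SL}_3(2)$. The graph automorphism fixes the class of $P$ and preserves each factor. It acts innerly on $\mathcal K'$; for $\mathrm{SL}_3(2)$ this holds because it normalises $P=2^3$. It acts on $\mathrm{PGL}_m$ as a graph automorphism, because it inverts $Z(E_{6,\rm sc})$, which lies in the corresponding $\mathrm{SL}_m$. Now argue as in Proposition 6.1(b). ∎

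This completes the list of rigid subgroups needed in Theorem 5.2.

**Remark 7.5.** The following numerical observation is not used above, but it gives an independent check of the tables. Let $p=2$, and count the characters of defect zero of $\mathcal K(P)$, as $P$ runs over the classes of rigid subgroups with $\mathcal K(P)$ finite. For $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ the totals are $2$, $4$, $0$, $6$, $10$. These are the numbers of cuspidal pairs with trivial central character in the generalised Springer correspondence modulo $2$ [AHJR, Table 1.1].
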